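\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left| {#1} \right\rangle}
\newcommand{\bra}[1]{\left\langle {#1} \right|}
\newcommand{\ov}[2]{\langle {#1} | {#2} \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Joint excitation of $N$ spin qubits by one squeezed magnon at the lowest possible order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonance at which one quantum excites several qubits offers a direct route to multiqubit entanglement. For three spin qubits coupled to a squeezed magnon, the leading paths are known to cancel in the Rabi model, leaving a fifth-order process. We show that the cancellation is absent in the underlying spin Hamiltonian. For every odd $N$, one squeezed magnon excites $N$ qubits at order exactly $N$ in the interfacial exchange, the lowest order possible. The proof uses the Lee-Yang property of ferromagnets. It holds for any finite lattice and any spin $S\ge1$, with all magnon modes and interactions retained, provided the magnet is in its magnon vacuum and the field is not along a strictly easiest axis. For three qubits and a large magnet we obtain the full leading-order coupling in closed form. Its third-order term exceeds the known fifth-order term by a factor of at least $2(\omega/\Delta)^2$, independent of the magnet size, where $\omega$ is the qubit splitting and $\Delta$ the exchange field on a qubit. The resonance generates $N$-qubit Greenberger-Horne-Zeilinger states.
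\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counter-rotating interactions between a bosonic mode and two-level systems allow processes that change the number of excitations~\cite{Kockum2017}. Garziano \emph{et al.} predicted that a single photon can in this way be absorbed jointly by two or three atoms~\cite{Garziano2016}. Such a process ties all the atoms to one resonance condition. It is therefore attractive for preparing Greenberger-Horne-Zeilinger (GHZ) states, from which the code words of Shor's error-correcting code are built~\cite{Shor1995}.

The main obstacle is the weakness of the process. Each of $N$ qubits has to be flipped, so the amplitude is at best of order $N$ in the coupling. For three qubits and a harmonic mode even this is not reached, because the third-order paths cancel on resonance~\cite{Kockum2017}. Skogvoll \emph{et al.}~\cite{Skogvoll2021} proposed spin qubits exchange-coupled to an anisotropic ferromagnet, where the equilibrium squeezing of the magnon~\cite{Kamra2016} supplies the counter-rotating terms. Reducing this system to an anisotropic quantum Rabi model (QRM), they found the same cancellation and evaluated the surviving fifth-order coupling. Later work has exploited the dispersive part of the exchange~\cite{Romling2023,McIntyre2025}, or has generated GHZ states through magnon-mediated two-body interactions~\cite{Zeng2024}. To our knowledge, the fifth order has not been improved upon.

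A ferromagnet, however, is not a harmonic oscillator, and its nonlinearity may unbalance the paths. (A resonator nonlinearity also appears in Ref.~\cite{Garziano2016}, where it serves to provide photon blockade.) The difficulty is that the amplitude is a sum over many-body virtual states with terms of both signs, so that new cancellations could occur. In statistical mechanics, sums of this kind are controlled by the Lee-Yang theorem~\cite{LeeYang1952} and its quantum extensions~\cite{Asano1970,Suzuki1971}. Magnetization cumulants of ferromagnets, for example, alternate in sign~\cite{Newman1975,Shlosman1986}. The zero-free polynomials behind the theorem have recently been applied to state preparation and spectral gaps~\cite{Wong2026,Rayudu2026,Bravyi2026}.

Here, we apply them to a resonant transition amplitude. Starting from the spin Hamiltonian of Ref.~\cite{Skogvoll2021}, and without bosonizing it, we prove that the $N$th-order amplitude is nonzero and has a definite sign for every odd $N$. This lowers the order of the three-qubit process from five to three and extends it, at optimal order, to any odd number of qubits. We then evaluate the three-qubit coupling for a large magnet. The resulting expression contains the QRM result as one of three terms, and it shows that our condition on the anisotropy cannot be relaxed.

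\section{1 ferromagnet coupled to $N$ qubits}\label{sec:N}

We consider $N_F$ spins of magnitude $S\ge1$ on a finite connected lattice, described by
\begin{align}\label{eq:HF}
\tilde H_{\rm F}={}&-J\sum_{\langle i,l\rangle}\tilde{\bm S}_i\cdot\tilde{\bm S}_l+h\sum_i\tilde S_{iz}\nonumber\\
&+\sum_i\left(K_x\tilde S_{ix}^2+K_y\tilde S_{iy}^2+K_z\tilde S_{iz}^2\right),
\end{align}
with exchange $J>0$ and Zeeman energy $h>0$. Operators carry a tilde, and $\hbar=1$. With $N$ qubits attached, the Hamiltonian is
\begin{align}\label{eq:H}
\tilde H=\tilde H_{\rm F}+\frac12\sum_{j=1}^N\Big(\omega_q\tilde\sigma^j_z+J_{\rm int}\sum_i v_i\,\tilde{\bm S}_i\cdot\tilde{\bm\sigma}^j\Big).
\end{align}
The weights $v_i\ge0$, not all zero, give the probability of finding the qubit electron at site $i$. The qubits are taken to be identical for now. They exchange spin with the magnet through $\tilde V_\pm=\sum_i v_i\tilde S_{i\pm}$.

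The magnet conserves the parity $\tilde\Pi=(-1)^{\sum_i n_i}$, where $n_i=S+S_{iz}$ counts the spin flips at site $i$. We make two assumptions. The first is
\begin{align}\label{eq:cond}
K_x<K_y,\qquad K_x\le K_z .
\end{align}
The first inequality is the broken transverse symmetry that produces squeezing, with a choice of labels for the axes. The second says that the field is not along a strictly easiest axis. Equation~\eqref{eq:cond} covers an easy axis perpendicular to the field, as well as a thin film magnetized in its plane ($K_x=K_z<K_y$).

The second assumption is that the lowest even state $\ket0$, the magnon vacuum, lies strictly below the lowest odd state $\ket1$. This holds in any sufficiently strong field, and for all $h>0$ if $K_z\le K_y$ (appendix~\ref{sec:red}). The state $\ket1$ is the exact counterpart of the squeezed magnon. We set the energy of $\ket0$ to zero and call that of $\ket1$ $\omega_0$. Both states can be chosen with positive components in their sectors of the spin-flip basis. No level of the magnet lies between them (appendix~\ref{sec:poly}).

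We seek the transition $\ket{1,g\dots g}\to\ket{0,e\dots e}$, which is resonant when $\omega_q$ is close to $\omega\equiv\omega_0/N$. Parity forbids it for even $N$. For odd $N$, the shortest paths flip each qubit once. Their sum is proportional to
\begin{align}\label{eq:aN}
a_N=\bra1\tilde V_+\tilde G_{N-1}\tilde V_+\cdots\tilde G_2\tilde V_+\tilde G_1\tilde V_+\ket0,
\end{align}
where $\tilde G_k=(\tilde H_{\rm F}-k\omega)^{-1}$. Our main result is that, under the two assumptions above,
\begin{align}\label{eq:main}
(-1)^{(N-1)/2}\,a_N>0\quad\text{for every odd }N .
\end{align}
The proof is given in appendices~\ref{sec:poly} and \ref{sec:sign}. It rests on three observations. Spin states can be encoded in polynomials, and imaginary-time evolution of a ferromagnet keeps their zeros out of a half-plane. Under an exponentially decaying drive $\tilde V_+$, the resonance produces a logarithm whose coefficient is $a_N$. For a purely imaginary drive, the location of the zeros forces this logarithm to be present and fixes its sign.

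As shown in appendix~\ref{sec:red}, for small $J_{\rm int}$ there is a splitting $\omega_q=\omega+O(J_{\rm int})$ at which the two states undergo resonant Rabi oscillations with the coupling
\begin{align}\label{eq:geff}
g_{\rm eff}=N!\left(\frac{J_{\rm int}}{2}\right)^{N}a_N\,\left[1+O(J_{\rm int})\right].
\end{align}
The constants in the error terms depend on $N$ and on the magnet. By Eq.~\eqref{eq:main}, the process is of order exactly $N$. After a time $\pi/(2|g_{\rm eff}|)$, it accomplishes
\begin{align}\label{eq:ghz}
\frac{\ket0+\ket1}{\sqrt2}\ket{g\dots g}\to\ket0\frac{\ket{g\dots g}+e^{i\theta}\ket{e\dots e}}{\sqrt2}
\end{align}
with a fixed phase $\theta$ and an infidelity $O(J_{\rm int}^2)$. The magnet ends up disentangled from the qubits. A similar use of a complete swap was proposed for photonic GHZ states in Ref.~\cite{Macri2018}.

The qubits need not be identical. If they have different profiles $v_i$ and positive splittings that add up to $\omega_0$, then $N!\,a_N$ is replaced by a sum over the $N!$ orders in which they flip. Every resolvent is evaluated strictly between $0$ and $\omega_0$, so this sum is analytic in the profiles and splittings. It is therefore nonzero near the symmetric configuration, and for almost every choice of these parameters.

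\section{1 macrospin coupled to 3 qubits}\label{sec:3}

We now determine the size of the effect. When $J$ is large, the magnet is confined to its multiplet of maximal spin $L=N_FS$. Up to a constant,
\begin{align}\label{eq:macro}
\tilde H_{\rm F}=h\tilde L_z+\frac{D_y\tilde L_y^2+D_z\tilde L_z^2}{2L},
\end{align}
where $D_{y,z}=2L(2S-1)(K_{y,z}-K_x)/(2L-1)$. Each qubit couples via $(\Delta/2L)\,\tilde{\bm L}\cdot\tilde{\bm\sigma}^j$, with the exchange field $\Delta=SJ_{\rm int}\sum_iv_i$. Only the total weight of a profile matters, so the qubits may sit at different places on the magnet. This model is the single-site case of Sec.~\ref{sec:N}, and Eq.~\eqref{eq:cond} becomes $D_y>0$, $D_z\ge0$.

For large $L$, define $\Omega_x=h-D_z>0$ and $\Omega_y=\Omega_x+D_y$. The magnon frequency, the squeeze parameter and the bare magnon-qubit coupling are then
\begin{align}
\omega_0=\sqrt{\Omega_x\Omega_y},\quad e^{4r}=\frac{\Omega_y}{\Omega_x},\quad g=\frac{\Delta}{\sqrt{2L}} .
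\end{align}
The exchange field shifts the qubit splitting to $\omega_q-\Delta$, which equals $\omega=\omega_0/3$ on resonance. The QRM has rotating and counter-rotating couplings $g_R=g\cosh r$ and $g_{CR}=g\sinh r$. The two fifth-order contributions derived in appendix B of Ref.~\cite{Skogvoll2021} add up to
\begin{align}\label{eq:qrm}
g_{\rm eff}^{\rm QRM}=\frac{9}{32\,\omega^4}\left(4g_{CR}g_R^4-g_{CR}^3g_R^2\right).
\end{align}

At fixed $\Delta$, this scales as $L^{-5/2}$. The nonlinear terms dropped in the QRM are smaller than the retained ones by a factor $1/L$, but they contribute already at order $g^3$. They thus also give $L^{-5/2}$, and cannot be neglected however large the magnet is. Including them by perturbation theory in $1/L$ (appendix~\ref{sec:largeL}), we obtain to leading order
\begin{align}\label{eq:full}
g_{\rm eff}={}&\frac{9g^3\sinh2r\cosh r}{256\,L\,\omega^2}\Big[-2(3c+1)F\nonumber\\
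&\qquad-12(c-1)\,\delta+(3c+5)\,\delta^2\Big],
\end{align}
where $c=\cosh2r$, $\delta=\Delta/\omega$, and
\begin{align}
F=\frac h\omega(3c-1)-2 .
\end{align}
The three terms are of third, fourth and fifth order in $J_{\rm int}$. The last one is Eq.~\eqref{eq:qrm}.

For $D_z\ge0$ we have $h\ge\Omega_x=3\omega e^{-2r}$, and hence
\begin{align}\label{eq:F}
F\ge2+\tfrac12\left(3e^{-2r}-1\right)^2\ge2 .
\end{align}
The third-order term is thus negative for $g>0$, in agreement with Eq.~\eqref{eq:main}. For any $D_z<0$, in contrast, $F$ runs from $-2$ at $h\to0$ to $4$ at $h\to\infty$. The third-order term then vanishes at some field. The condition $K_x\le K_z$ is therefore sharp.

A symmetry provides an independent check of Eq.~\eqref{eq:full}. Without anisotropy and for $\omega_q=h$, the total spin of magnet and qubits is conserved. It equals $L+3/2$ in the initial state and $L-3/2$ in the final state. The anisotropy is a rank-two tensor and cannot connect these at first order. The bracket in Eq.~\eqref{eq:full} must therefore vanish at $c=1$, $h=3\omega$, $\delta=2$. It does, through a cancellation between our third-order term and the QRM term.

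At the other extreme, $L=1$, Eq.~\eqref{eq:aN} can be evaluated for all $N$, since the odd sector has one state and the even sector two. With $\tilde V_+=\tilde L_+$, $\beta=D_y/4$ and $\epsilon=(h^2+\beta^2)^{1/2}$, we find $\omega_0=\epsilon+\beta-D_z/2$ and
\begin{align}
a_N=\sqrt{1+\frac h\epsilon}\;\prod_{k=1}^{(N-1)/2}\frac{-\beta}{4k^2\omega^2(\epsilon-k\omega)} .
\end{align}
Every factor in the product is negative, because $k\omega<\omega_0/2<\epsilon$. This again agrees with Eq.~\eqref{eq:main}.

\section{Discussion}\label{sec:disc}

Equations~\eqref{eq:full} and \eqref{eq:F} quantify the gain over the QRM. The third-order term exceeds the fifth-order one in magnitude by the factor
\begin{align}\label{eq:gain}
\frac{2(3c+1)F}{(3c+5)\,\delta^2}\ge2\left(\frac{\omega}{\Delta}\right)^2 ,
\end{align}
whatever the size of the magnet. As an example, take an in-plane magnetized film with $D_z=0$ and $D_y=8h$, so that $e^{2r}=3$ and $\omega=h$. The bracket in Eq.~\eqref{eq:full} is then $-24-8\delta+10\delta^2$. At $\delta=0.1$ the coupling is about 250 times the QRM value. At $\delta=1$ it is still more than twice as large, and of opposite sign.

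The QRM term can dominate only if $|\delta|>1$. This does not occur for ferromagnetic interfacial exchange, where $\omega=\omega_q+|\Delta|$. For antiferromagnetic exchange, it requires the exchange field to cancel more than half of the qubit's Zeeman splitting. The meV-scale exchange estimated in Ref.~\cite{Skogvoll2021}, if combined with GHz qubits, belongs to such a compensated regime with $|\delta|\gg1$. There Eq.~\eqref{eq:full} reduces to the earlier result.

Our results have some limits. Equation~\eqref{eq:main} fixes the order and the sign of the coupling for general $N$, but gives no lower bound on its prefactor. Equation~\eqref{eq:full} is an asymptotic expansion at fixed squeezing, whose remainder we have not bounded. The rate falls as $L^{-5/2}$ at fixed $\Delta$, which favors small magnets, and decoherence has not been included. Finally, the optimality concerns joint absorption. Protocols built on two-body interactions~\cite{Molmer1999,Zeng2024} operate at second order and remain faster at weak coupling.

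\section{Summary}\label{sec:sum}

We have proved that one squeezed magnon excites any odd number $N$ of spin qubits at order $N$ in the interfacial exchange, and no lower order is possible. The Lee-Yang property rules out complete destructive interference in the full many-body magnet whenever the field is not along a strictly easiest axis. For three qubits, the resulting third-order term dominates the known fifth-order one unless the exchange field on a qubit exceeds its splitting. The nonlinearity of the magnet thus provides the leading mechanism for this route to GHZ states at weak exchange.

\appendix

\section{System Hamiltonian and its reduction to two levels}\label{sec:red}

\subsection{Parity sectors}

In the basis $\ket{\bm n}=\ket{n_1,\dots,n_{N_F}}$, the off-diagonal elements of $\tilde H_{\rm F}$ come from
\begin{align*}
-\frac J2\big(\tilde S_{i+}\tilde S_{l-}+\tilde S_{i-}\tilde S_{l+}\big)\quad\text{and}\quad-b\big(\tilde S_{i+}^2+\tilde S_{i-}^2\big),
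\end{align*}
where $b=(K_y-K_x)/4>0$. They are all nonpositive. They also connect all basis states of equal parity. Indeed, one can lower every $n_i$ to $0$ or $1$, and then bring the remaining flips together in pairs and remove them, which is possible since $S\ge1$. A last unpaired flip can be moved to any site.

By the Perron-Frobenius theorem, each sector has a unique lowest state, with positive components. For $E>0$, the matrix $(\tilde H_{\rm F}+E)^{-1}$ has positive entries within each sector.

In a strong field the ground state is even, as it approaches $\ket{\bm n=\bm0}$. If $K_z\le K_y$, quantize instead along $x$, with $\tilde S_z$ represented by $-(\tilde S_++\tilde S_-)/2$. All off-diagonal elements are again nonpositive, and the field now connects all states. The ground state is then nondegenerate for every $h>0$, and so it stays even.

\subsection{Effective coupling}

At $J_{\rm int}=0$ and $\omega_q=\omega$, a magnet level $E$ with $k$ excited qubits has energy $E+k\omega$ above the ground state. Appendix~\ref{sec:poly} shows that $E=0$ or $E\ge\omega_0$. The product of $\tilde\Pi$ and the qubit parity is conserved. In its odd sector, the eigenspace at energy $\omega_0$ is therefore spanned by $\ket{1,g\dots g}$ and $\ket{0,e\dots e}$ alone.

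The Hilbert space is finite dimensional. A Schrieffer-Wolff rotation~\cite{Bravyi2011}, analytic in $J_{\rm int}$ and $\omega_q-\omega$, thus decouples this eigenspace exactly and yields a real symmetric $2\times2$ Hamiltonian. Its diagonal entries differ by $N\omega_q-\omega_0+O(J_{\rm int})$. By the implicit function theorem, they coincide at some $\omega_q=\omega+O(J_{\rm int})$.

Each factor of the interaction flips at most one qubit, so the off-diagonal entry is divisible by $J_{\rm int}^N$. At order $N$, starting from $\ket{0,e\dots e}$, every factor must be $(J_{\rm int}/2)\tilde V_+\tilde\sigma_-^j$ with a new $j$. After $k$ steps, $0<k<N$, the state lies outside the degenerate space and the energy denominator is $-\tilde G_k$. There are $N!$ orderings and an even number of denominators. This gives Eq.~\eqref{eq:geff}.

The rotation differs from the identity by $O(J_{\rm int})$. The nondegenerate ground state differs from $\ket{0,g\dots g}$ by the same order. Neither error grows with time, and Eq.~\eqref{eq:ghz} follows with infidelity $O(J_{\rm int}^2)$.

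\section{Zero-free polynomials}\label{sec:poly}

To a state $u=\sum_{\bm n}u_{\bm n}\ket{\bm n}$ of the magnet we assign the polynomial
\begin{align}
p_u(\bm w)=\sum_{\bm n}u_{\bm n}\prod_i\binom{2S}{n_i}^{1/2}w_i^{n_i}.
\end{align}
Writing $\partial_i=\partial/\partial w_i$, the spin operators act as $\tilde S_{i-}=\partial_i$, $\tilde S_{i+}=2Sw_i-w_i^2\partial_i$ and $\tilde S_{iz}=w_i\partial_i-S$.

We call $u$, and $p_u$, \emph{stable} if $p_u$ has no zero in the domain $\mathcal D=\{\bm w:\re w_i>0\text{ for all }i\}$. An example is the state $u_0$ with $p_{u_0}=\prod_i(1+w_i)^{2S}$, whose components are all positive. By Hurwitz's theorem, a nonzero limit of stable states is stable. Factorizing a stable $p$ in the variable $w_i$ shows that
\begin{align}\label{eq:logder}
\re\left(\partial_ip/p\right)\ge0\quad\text{on }\mathcal D .
\end{align}

\subsection{Evolution preserves stability}

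We need the following fact: the propagator of
\begin{align}\label{eq:evol}
\frac{du}{d\tau}=\left[-\tilde H_{\rm F}+z(\tau)\tilde V_+\right]u,\qquad\re z(\tau)\ge0,
\end{align}
preserves stability. This is a form of the quantum Lee-Yang theorem~\cite{Asano1970,Suzuki1971}; see also Refs.~\cite{Borcea2009,Wong2026}. We include a proof in our conventions. By the Trotter formula and Hurwitz's theorem, it suffices to treat each term separately.

\emph{Linear terms.} At a given site, $e^{s\tilde S_-}$ maps $p(w)$ to $p(w+s)$, and $e^{s\tilde S_+}$ maps it to $(1+sw)^{2S}p\big(1/(w^{-1}+s)\big)$. Both preserve stability for $\re s\ge0$. Taking $s$ imaginary, we see that rotations about the $x$ axis do so as well. The Zeeman term only rescales $w$ by a positive number.

\emph{Anisotropy.} For $0\le s<1/S$ and stable $p$,
\begin{align*}
\frac{(1+s\tilde S_z)p}{wp}=\frac{1-sS}{w}+s\frac{\partial p}{p}
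\end{align*}
has a positive real part by Eq.~\eqref{eq:logder}. Thus $1+s\tilde S_z$ preserves stability. Rotating by $\pi$ about $x$, so does $1-s\tilde S_z$. Hence so does $e^{-t\tilde S_z^2}=\lim_m(1-t\tilde S_z^2/m)^m$ for $t\ge0$, and, rotating by $\pi/2$, so does $e^{-t\tilde S_y^2}$. Up to a constant, the anisotropy is $(K_y-K_x)\tilde S_y^2+(K_z-K_x)\tilde S_z^2$. Both coefficients are nonnegative by Eq.~\eqref{eq:cond}.

\emph{Exchange.} Write each spin as $2S$ spins $1/2$ in a symmetric state. This replaces $w_i$ by $2S$ variables, in which the polynomial is symmetric and separately affine. By the Grace-Walsh-Szeg\H{o} theorem, the new polynomial is stable if and only if the old one is~\cite{Borcea2009}. Up to a constant, $2\tilde{\bm S}_i\cdot\tilde{\bm S}_l$ is a sum of operators $\tilde X$ that swap two variables, and $e^{t\tilde X}=\cosh t+\tilde X\sinh t$.

It therefore suffices to show that $f(w_2,w_1)/f(w_1,w_2)$ is never negative if $f$ is stable and affine in each argument. Map the half-plane onto the unit disk such that $w_1\mapsto\rho$ and $w_2\mapsto-\rho$. Clearing denominators multiplies $f$ by a symmetric factor and gives a polynomial $\hat f$, again affine in each argument. Since $\hat f(s,-s)$ has no zero for $|s|<1$, it is proportional to $(1-c_1s)(1-c_2s)$ with $|c_{1,2}|\le1$. The ratio in question equals $\prod_{k=1,2}(1+c_k\rho)/(1-c_k\rho)$. Each factor has a positive real part, so the product is not negative. This completes the proof.

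In particular, $\ket0=\lim_{t\to\infty}e^{-t\tilde H_{\rm F}}u_0/\ov0{u_0}$ is stable. We denote its polynomial by $p_0$.

\subsection{Stable states near the vacuum}\label{sec:near}

Define $u^\star=\tilde\Pi\bar u$, where the bar conjugates the components. Suppose that stable states $u_m$ tend to $\ket0$ and that
\begin{align}\label{eq:q}
(u_m-u_m^\star)/\varepsilon_m\to q
\end{align}
for some numbers $\varepsilon_m>0$. We claim that \emph{either $q$ is a multiple of $\ket0$, or $\ov1q>0$.}

Let $u$ be stable and $\bm w=\bm x+i\bm y\in\mathcal D$. The polynomial $s\mapsto p_u(s\bm x+i\bm y)$ has all its roots in $\re s\le0$. Its modulus at $s=-1$, which is $|p_{u^\star}(\bm w)|$, is therefore at most its modulus at $s=1$. Equivalently,
\begin{align*}
\re\left[(p_u-p_{u^\star})\,\overline{(p_u+p_{u^\star})}\right]\ge0 .
\end{align*}
Passing to the limit in Eq.~\eqref{eq:q} gives $\re(p_q/p_0)\ge0$ on $\mathcal D$.

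Since $q^\star=-q$, we have $q=q_o+iq_e$, with $q_o$ real and odd and $q_e$ real and even. Let $p_o$ and $p_e$ be their polynomials. Using the last inequality at both $\bm w$ and $\bar{\bm w}$ yields
\begin{align}
\re(p_o/p_0)\ge\left|\im(p_e/p_0)\right|\quad\text{on }\mathcal D .
\end{align}
If $q_o=0$, the holomorphic function $p_e/p_0$ is real and hence constant. Then $q$ is a multiple of $\ket0$.

If $q_o\ne0$, we use a standard argument on the signs of coefficients~\cite{Choe2004}. Consider a holomorphic function on $\mathcal D$ that has a nonnegative real part and is real for positive $\bm w$. By the minimum principle, it either vanishes identically or has a strictly positive real part. Applied to $p_o/p_0$, this shows that $p_o$ is stable and is positive for positive $\bm w$. Applied to Eq.~\eqref{eq:logder}, it shows that each $\partial_ip_o$ is zero or has these same two properties. By iteration, all derivatives of $p_o$ are nonnegative at $\bm w=0$. The components of $q_o$ are thus nonnegative, and $\ov1q=\ov1{q_o}>0$, as claimed.

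\subsection{No level lies between $0$ and $\omega_0$}

Suppose that $\chi$ is a real eigenvector with energy $0<E<\omega_0$. It must be even. Since $|1+w|\ge\max(1,|w|)$ for $\re w>0$, the ratio $p_\chi/p_{u_0}$ is bounded on $\mathcal D$. Hence $u_0+i\eta\chi$ is stable for small $\eta>0$.

The stable states $u(t)=e^{-t\tilde H_{\rm F}}(u_0+i\eta\chi)/\ov0{u_0}$ tend to $\ket0$. Their odd part decays as $e^{-\omega_0t}$, so $e^{Et}[u(t)-u(t)^\star]$ tends to a nonzero multiple of $\chi$. This contradicts Sec.~\ref{sec:near}.

\section{Deriving the sign of the amplitude}\label{sec:sign}

With $z=z_0e^{-\omega\tau}$, Eq.~\eqref{eq:evol} becomes
\begin{align}\label{eq:ode}
\omega z\frac{d\phi}{dz}=\left(\tilde H_{\rm F}-z\tilde V_+\right)\phi .
\end{align}
Its solutions are holomorphic on the Riemann surface of $\ln z$. Integrating towards the origin along any ray in $\re z\ge0$ preserves stability.

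\subsection{A solution that is stable in the whole half-plane}

We first construct a solution $\phi$ that is stable for all $z\ne0$ with $\re z\ge0$, and has nonnegative components for $z>0$. It plays the role of the Weyl solution in spectral theory.

Assume initially that all $v_i>0$. For $\re z>0$, start from $u_0$ at the point $ze^{\omega T}$ and integrate inwards to $z$. Normalize the result by $p(1,\dots,1)=1$ and call it $\Phi_T(z)$. It is stable and holomorphic in $z$. Stable states with this normalization form a bounded set. Otherwise a rescaled sequence would tend to a nonzero state with $p(1,\dots,1)=0$, contrary to Hurwitz's theorem.

For real $z>0$, the propagator has nonnegative entries and a positive diagonal. On positive vectors we use the projective distance
\begin{align*}
d(u,u')=\ln\max_{\bm n,\bm m}\frac{u_{\bm n}u'_{\bm m}}{u_{\bm m}u'_{\bm n}} .
\end{align*}
It is unchanged by positive diagonal matrices and is not increased by the propagator. By Birkhoff's theorem~\cite{Birkhoff1957}, a matrix with strictly positive entries maps all positive vectors into a set of finite diameter $D$, and it contracts $d$ by the factor $\tanh(D/4)$.

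Consider a step that starts at a large $z_0$ and lasts $\Delta\tau=z_0^{-2/3}$. Conjugate its propagator by the diagonal matrix $z_0^{\sum_in_i/3}$, so that $z_0\tilde V_+$ and $b\tilde S_{i-}^2$ both become of order $z_0^{2/3}$. All other terms are $O(1)$. As $z_0\to\infty$, the conjugated propagator therefore tends to
\begin{align*}
\exp\Big[\sum_i\big(v_i\tilde S_{i+}+b\tilde S_{i-}^2\big)\Big].
\end{align*}
This matrix has strictly positive entries, because steps of $+1$ and $-2$ connect all values $0\le n_i\le2S$ when $S\ge1$. Every step with large $z_0$ thus has a uniformly bounded $D$ and contracts $d$ by a fixed factor.

The number of such steps diverges with $T$. The images at $z$ of the set of all positive vectors are nested, and their diameter tends to zero. Hence $\Phi_T(z)$ converges for every $z>0$. The limits at different $z>0$ are related by the propagator, so they are the normalized values of a single solution $\phi$ of Eq.~\eqref{eq:ode}.

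By Vitali's theorem, $\Phi_T$ converges to a stable holomorphic $\Phi$ throughout $\re z>0$. The relation $\phi(z)=p_{\phi(z)}(1,\dots,1)\,\Phi(z)$ extends from the positive axis to this half-plane. A nonzero solution of a linear equation vanishes nowhere. Thus $\phi$ is stable for $\re z>0$ and, by continuity, on the imaginary axis away from the origin.

If some $v_i$ vanish, replace $v_i$ by $v_i+\eta$ and normalize by $\|\phi(1)\|=1$. Along a subsequence $\eta\to0$, the solutions converge to a nonzero solution with the required properties.

\subsection{The resonant logarithm}

The adjoint equation $\omega z\psi'=(-\tilde H_{\rm F}+z\tilde V_-)\psi$ has the solution $\psi=\sum_{k\ge0}z^k\psi_k$, with
\begin{align}
\psi_0=\ket0,\qquad\psi_k=(\tilde H_{\rm F}+k\omega)^{-1}\tilde V_-\psi_{k-1}.
\end{align}
It is entire, since $\|\psi_k\|\le\|\tilde V_-\|^k/(k!\,\omega^k)$. By appendix~\ref{sec:red}, $\psi_k$ has positive components throughout the sector of parity $(-1)^k$. The two equations imply that $\psi^{T}\phi$ is independent of $z$. This constant is positive, and we rescale $\phi$ so that
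\begin{align}\label{eq:pair}
\psi(z)^T\phi(z)=1 .
\end{align}

The origin is a regular singular point of Eq.~\eqref{eq:ode}. Every solution is therefore a convergent sum of terms $z^{E/\omega+k}$ times polynomials in $\ln z$, where $E$ is an eigenvalue of $\tilde H_{\rm F}$ and $k\ge0$ is an integer~\cite{Coddington1955}. Since $\tilde H_{\rm F}$ is diagonalizable, the leading term of a nonzero solution has no logarithm. It is $z^{E/\omega}$ times an eigenvector of energy $E$.

All nonzero eigenvalues satisfy $E/\omega\ge N$. Together with Eq.~\eqref{eq:pair}, this gives, as $z\to0$ in $\re z\ge0$,
\begin{align}
\phi(z)=\sum_{k=0}^{N-1}z^k\phi_k+O\big(|z|^{N-1/2}\big),
\end{align}
where $\phi_0=\ket0$ and $\phi_k=\tilde G_k\tilde V_+\phi_{k-1}$. Note that $\bra1\tilde V_+\ket{\phi_k}$ vanishes for odd $k$ and equals $a_N$ for $k=N-1$.

Projecting Eq.~\eqref{eq:ode} on $\bra1$ and using $\omega_0=N\omega$, we get
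\begin{align*}
\omega\frac{d}{dz}\left[z^{-N}\ov1\phi\right]=-z^{-N}\bra1\tilde V_+\ket\phi .
\end{align*}
Integration yields
\begin{align}
\ov1{\phi(z)}=R(z)-\frac{a_N}{\omega}z^N\ln z+O\big(|z|^{N+1/2}\big),
\end{align}
with an odd polynomial $R$. Its coefficients are real because $\phi$ is real for $z>0$. At $z=iy$ with $y>0$, only the phase of the logarithm contributes to the real part:
\begin{align}\label{eq:real}
\re\ov1{\phi(iy)}=\frac{\pi}{2\omega}(-1)^{\frac{N-1}2}a_N\,y^N+O\big(y^{N+1/2}\big).
\end{align}

Now let $Q(y)=\phi(iy)-\phi(iy)^\star$, so that $\ov1Q=2\re\ov1{\phi(iy)}$. Both $\tilde\Pi$ and complex conjugation reverse the sign of $iy\tilde V_+$. Hence $Q$ also solves Eq.~\eqref{eq:ode} along the imaginary axis.

Suppose that $Q\not\equiv0$. Then $Q(y)/y^{E/\omega}\to q$ as $y\to0$, where $q\neq0$ is an eigenvector of energy $E$. Since $Q\to0$, we have $E>0$, and $q$ is not a multiple of $\ket0$. The states $\phi(iy)$ are stable and tend to $\ket0$, so Sec.~\ref{sec:near} gives $\ov1q>0$. This forces $E=\omega_0$. Comparison with Eq.~\eqref{eq:real} then shows that
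\begin{align}
\frac\pi\omega(-1)^{(N-1)/2}a_N=\ov1q>0 ,
\end{align}
which is Eq.~\eqref{eq:main}.

\subsection{Excluding $Q\equiv0$}

Suppose that $Q\equiv0$. As $\phi$ is real on the positive axis, this means $\phi(e^{i\pi/2}y)=\tilde\Pi\phi(e^{-i\pi/2}y)$. By analytic continuation, $\phi(e^{i\pi}z)=\tilde\Pi\phi(z)$ for all $z$. Thus $\phi$ is single valued and bounded near the origin, and hence entire. Equation~\eqref{eq:ode} and Gr\"onwall's inequality give $\|\phi(z)\|\le Ce^{C|z|}$ for some constant $C$.

Consider the component $f(z)=\ov{\bm n=\bm0}{\phi(z)}$. It is even in $z$, and $f(0)>0$. For $\re z>0$ it is the limit, as $\eta\to0^+$, of the zero-free functions $p_{\phi(z)}(\eta,\dots,\eta)$. By Hurwitz's theorem and evenness, all zeros of $f$ lie on the imaginary axis. As a function of $z^2$, $f$ has order at most $1/2$. Hadamard's factorization theorem then gives
\begin{align*}
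f(z)=f(0)\prod_k\left(1+z^2/y_k^2\right)\ge f(0)\quad\text{for real }z ,
\end{align*}
where $\pm iy_k$ are the zeros, if any.

For $z>0$, all terms in Eq.~\eqref{eq:pair} are nonnegative. Keeping just one of them, we obtain
\begin{align*}
1\ge z^2\,\ov{\bm n=\bm0}{\psi_2}\,f(0).
\end{align*}
Since $\ov{\bm n=\bm0}{\psi_2}>0$, this fails for large $z$. Hence $Q\not\equiv0$, and the proof of Eq.~\eqref{eq:main} is complete.

\section{Deriving the three-qubit coupling for a large magnet}\label{sec:largeL}

\subsection{Quartic terms}

We use the Holstein-Primakoff expansion $\tilde L_z=-L+\tilde n$ and $\tilde L_+=\sqrt{2L}\,\tilde a^\dagger(1-\tilde n/4L+\dots)$, where $\tilde n=\tilde a^\dagger\tilde a$. Write $\xi=\cosh r$ and $\zeta=\sinh r$. The substitution $\tilde a=\xi\tilde\alpha+\zeta\tilde\alpha^\dagger$ brings the quadratic part of Eq.~\eqref{eq:macro} to the form $\tilde H_2=\omega_0\tilde\alpha^\dagger\tilde\alpha$. The leading interaction is $g\sum_j(\tilde a^\dagger\tilde\sigma^j_-+{\rm H.c.})$. The next terms are
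\begin{align}
\tilde U_1&=\frac{1}{2L}\,\tilde n\,(h\tilde n-\tilde H_2),\\
\tilde U_2&=-\frac{g}{4L}\sum_j\big(\tilde a^\dagger\tilde n\,\tilde\sigma^j_-+{\rm H.c.}\big),\\
\tilde U_3&=\frac{\Delta}{L}\,\tilde n\sum_j\tilde\sigma_+^j\tilde\sigma_-^j .
\end{align}
The last is the direct dispersive coupling of Ref.~\cite{Romling2023}. We have omitted $O(1/L)$ corrections to the quadratic terms, including those that arise from normal ordering.

Since $g\propto L^{-1/2}$, the contributions through order $L^{-5/2}$ are of two kinds. Those with five qubit flips, together with the effect of the $O(g^2)$ shift of the resonance, are the QRM result, Eq.~\eqref{eq:qrm}. In all others each qubit flips exactly once, so we may replace $\tilde\sigma_-^j$ by a boson operator $\tilde b_j$.

Without the $\tilde U$ terms, the bosonic Hamiltonian is quadratic and cannot convert one quantum into three on resonance. This is the known third-order cancellation, and it also removes the omitted quadratic corrections. What remains is the first-order matrix element of $\tilde U_1+\tilde U_2+\tilde U_3$ between the normal modes of the quadratic Hamiltonian.

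\subsection{Matrix element}

Let $\tilde A$ and $\tilde B_j$ be the magnon-like and qubit-like normal modes, and let $\tilde B=\sum_j\tilde B_j$. We need the coefficient of $\tilde A^\dagger\tilde B^3$, an operator whose matrix element is $3!$. Solving the linear Heisenberg equations at $\omega_0=3\omega$, and keeping the leading components along $\tilde A^\dagger$ and $\tilde B_j$, we find
\begin{align}
\tilde\alpha&\to-\frac{g\xi}{2\omega}\tilde B,&
\tilde\alpha^\dagger&\to\tilde A^\dagger-\frac{g\zeta}{4\omega}\tilde B,\nonumber\\
\tilde a&\to\zeta\tilde A^\dagger-g\mu\tilde B,&
\tilde a^\dagger&\to\xi\tilde A^\dagger-g\nu\tilde B,\nonumber\\
\tilde b_j&\to\tilde B_j,&
\tilde b_j^\dagger&\to\frac{g}{2\omega}\big(\xi\tilde A^\dagger+g\nu\tilde B\big).
\end{align}
The constants here and below are
\begin{align}
\mu&=\frac{2\xi^2+\zeta^2}{4\omega}=\frac{3c+1}{8\omega},\qquad
\nu=\frac{3\xi\zeta}{4\omega}=\frac{3\sinh2r}{8\omega},\nonumber\\
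\kappa&=\xi\mu+\zeta\nu=\frac{\xi(3c-1)}{4\omega}.
\end{align}
Dropping terms in $\tilde A^{\dagger2}$,
\begin{align}
\tilde n&\to g^2\mu\nu\tilde B^2-g\kappa\tilde A^\dagger\tilde B,\nonumber\\
\tilde H_2&\to\tfrac12g^2\nu\tilde B^2-\tfrac32g\xi\tilde A^\dagger\tilde B .
\end{align}
To order $g^3$, the coefficients of $\tilde A^\dagger\tilde B^3$ are then
\begin{align}
\tilde U_1:&\quad\frac{g^3}{4L}\left(-4h\kappa\mu\nu+3\xi\mu\nu+\kappa\nu\right),\nonumber\\
\tilde U_2:&\quad-\frac{g^3}{4L}\left(\xi\mu\nu+\kappa\nu\right),\nonumber\\
\tilde U_3:&\quad\frac{\Delta g^3}{2L\omega}\left(\xi\mu\nu-\kappa\nu\right)=-\frac{\Delta g^3}{2L\omega}\,\zeta\nu^2 .
\end{align}
Adding them, multiplying by $3!$ and including Eq.~\eqref{eq:qrm}, we arrive at
\begin{align}
g_{\rm eff}=-\frac{3g^3}{L}\left[\mu\nu\,(2h\kappa-\xi)+\delta\,\zeta\nu^2\right]+g_{\rm eff}^{\rm QRM}.
\end{align}
With $2h\kappa-\xi=\xi F/2$, $\zeta\sinh2r=\xi(c-1)$ and $g^2=\Delta^2/2L$, this is Eq.~\eqref{eq:full}.

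\begin{thebibliography}{99}
\bibitem{Kockum2017} A. F. Kockum, A. Miranowicz, V. Macr\`i, S. Savasta, and F. Nori, Phys. Rev. A \textbf{95}, 063849 (2017).
\bibitem{Garziano2016} L. Garziano, V. Macr\`i, R. Stassi, O. Di Stefano, F. Nori, and S. Savasta, Phys. Rev. Lett. \textbf{117}, 043601 (2016).
\bibitem{Shor1995} P. W. Shor, Phys. Rev. A \textbf{52}, R2493 (1995).
\bibitem{Skogvoll2021} I. C. Skogvoll, J. Lidal, J. Danon, and A. Kamra, Tunable anisotropic quantum Rabi model via a magnon--spin-qubit ensemble, arXiv:2105.07430 (2021).
\bibitem{Kamra2016} A. Kamra and W. Belzig, Phys. Rev. Lett. \textbf{116}, 146601 (2016).
\bibitem{Romling2023} A.-L. E. R\"omling, A. Vivas-Via\~na, C. S\'anchez Mu\~noz, and A. Kamra, Resolving nonclassical magnon composition of a magnetic ground state via a qubit, arXiv:2306.05065 (2023).
\bibitem{McIntyre2025} Z. M. McIntyre, J. Zou, J. Klinovaja, and D. Loss, Heisenberg-limited metrology from the quantum-quench dynamics of an anisotropic ferromagnet, arXiv:2512.23606 (2025).
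\bibitem{Zeng2024} X. Zeng, Y. Kang, C. Sun, C. Wu, and G. Wang, Generation of high-fidelity Greenberger-Horne-Zeilinger states in a driven hybrid quantum system, arXiv:2411.02166 (2024).
\bibitem{LeeYang1952} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{Asano1970} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970).
\bibitem{Suzuki1971} M. Suzuki and M. E. Fisher, J. Math. Phys. \textbf{12}, 235 (1971).
\bibitem{Newman1975} C. M. Newman, Commun. Math. Phys. \textbf{41}, 1 (1975).
\bibitem{Shlosman1986} S. B. Shlosman, Commun. Math. Phys. \textbf{102}, 679 (1986).
\bibitem{Wong2026} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, Lee-Yang tensors and Hamiltonian complexity, arXiv:2602.03605 (2026).
\bibitem{Rayudu2026} C. Rayudu and J. Takahashi, Spectral gap of Lee-Yang Hamiltonians, arXiv:2607.10765 (2026).
\bibitem{Bravyi2026} S. Bravyi, D. Gosset, Y. Liu, and B. Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401 (2026).
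\bibitem{Macri2018} V. Macr\`i, F. Nori, and A. F. Kockum, Phys. Rev. A \textbf{98}, 062327 (2018).
\bibitem{Molmer1999} K. M{\o}lmer and A. S{\o}rensen, Phys. Rev. Lett. \textbf{82}, 1835 (1999).
\bibitem{Bravyi2011} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{Borcea2009} J. Borcea and P. Br\"and\'en, Commun. Pure Appl. Math. \textbf{62}, 1595 (2009).
\bibitem{Choe2004} Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. \textbf{32}, 88 (2004).
\bibitem{Birkhoff1957} G. Birkhoff, Trans. Am. Math. Soc. \textbf{85}, 219 (1957).
\bibitem{Coddington1955} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~4.
\end{thebibliography}

\end{document}
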